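\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Capa}{Cap}
\renewcommand{\Re}{\operatorname{Re}}

\title{How Much Hyperbolicity Do the Rado\\ and van der Waerden Theorems Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $p(x_1,\dots,x_n)$ have nonnegative coefficients. Gurvits proved that if $p$ is homogeneous of degree $n$ and has no zeros in a product of right half-planes, then Hall-type conditions decide whether $x_1\cdots x_n$ occurs in $p$, and they can be checked in polynomial time from values of $p$. We determine how far the two hypotheses can be weakened.

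Replace the half-plane by a sector of aperture $\pi-\eta$, and let each variable have degree at most $d$. We prove that the coefficient of $x_1\cdots x_n$ is at least $(1-3\eta n\sqrt d)\,e^{-n}$ times the capacity of $p$. Hence the Rado theorem and the polynomial-time algorithm survive for $\eta<1/(3n\sqrt d)$. At $\eta=12\log_2 n/n$ both fail, already for $d=2$. The problem is then NP-hard, and a randomized oracle algorithm needs queries of total length $\Omega(2^n/\sqrt n)$. For bounded $d$ this locates the transition up to a logarithmic factor.

If instead we keep the half-plane and drop homogeneity, we get the class that contains the perfect matching problem for general graphs. Here too the problem is NP-hard, and it needs queries of total length $\Omega(2^n)$. So the location of zeros accounts for the tractability of bipartite matching, but the half-plane property cannot account for that of general matching.
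\end{abstract}

\section{Introduction and motivating examples}

\noindent\textbf{Plan of the paper.}
\emph{This section describes the problems and the earlier work. Section 2 states a Rado theorem and a van der Waerden inequality for nearly hyperbolic polynomials and derives an oracle algorithm. Section 3 shows that these results are close to optimal. Section 4 treats nonhomogeneous polynomials with the half-plane property. Section 5 lists what remains open. The main proofs are in Appendices A--D.}

\medskip
Let $p=\sum_r a_rx^r$ be a polynomial in $x_1,\dots,x_n$ with nonnegative coefficients, and put $\one=(1,\dots,1)$.

\begin{definition}
The \emph{support} of $p$ is $\supp(p)=\{r:a_r\ne0\}$. Its convex hull is the \emph{Newton polytope} $\Newt(p)$. We call $a_\one$ the \emph{mixed coefficient}. The \emph{capacity} is
\[
\Capa(p)=\inf_{x_1,\dots,x_n>0}\frac{p(x)}{x_1\cdots x_n}.
\]
\end{definition}

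Gurvits \cite{G04} studied two questions about a polynomial with integer coefficients that is given by an evaluation oracle.
\begin{itemize}
\item \textbf{Problem 1.} Decide whether $\one\in\supp(p)$.
\item \textbf{Problem 2.} Decide whether $\one\in\Newt(p)$.
\end{itemize}

\begin{example}\label{ex:classic}
The mixed coefficient of $\prod_i\sum_jA_{ij}x_j$ is the permanent of $A$. That of $\det(\sum_ix_iA_i)$, with $A_i\succeq0$, is the mixed discriminant. In these two cases the equivalence of Problems 1 and 2 is the content of the theorems of Hall and Rado.

For an arbitrary graph $G$, the mixed coefficient of
\[
p_G=\prod_{ij\in E(G)}(1+x_ix_j)
\]
counts perfect matchings. Here the two problems differ, but Edmonds' algorithm \cite{E65} solves Problem 1.

Unless it is identically zero, each of these polynomials has the \emph{half-plane property}: it does not vanish when all $\Re x_i>0$. The first two are also homogeneous.
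\end{example}

Gurvits asked which geometric properties of a class of polynomials make Problem 1 easy, and proved that the half-plane property together with homogeneity is sufficient. We ask how much of this is necessary.

\subsection{Nearly hyperbolic polynomials}

For $0\le\eta<\pi$ let
\[
\Sigma_\eta=\{z\in\mathbb C\setminus\{0\}:\ |\arg z|<(\pi-\eta)/2\}.
\]

\begin{definition}
A homogeneous polynomial with nonnegative coefficients is \emph{$\eta$-hyperbolic} if it does not vanish when all its variables lie in $\Sigma_\eta$.
\end{definition}

The $0$-hyperbolic polynomials are the $P$-hyperbolic polynomials of \cite[Fact 5.2]{G04}. For $\eta>0$ the condition is the sector-stability of Alimohammadi, Anari, Shiragur and Vuong \cite{AASV}. It is strictly weaker. For $0<\eta<\pi/2$, the form $x^2+2xy\cos\eta+y^2$ is $\eta$-hyperbolic, but it is neither hyperbolic nor log-concave on the positive quadrant.

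\begin{example}\label{ex:hole}
Let $n\ge2$ and
\[
p=x_1\cdots x_n\Big[\Big(\sum_ix_i\Big)\Big(\sum_i\frac1{x_i}\Big)-n\Big]
 =x_1\cdots x_n\sum_{i\ne j}\frac{x_i}{x_j}.
\]
Then $\one\in\Newt(p)\setminus\supp(p)$. On $\Sigma_\eta^n$, taking real parts and using Cauchy--Schwarz gives $|\sum x_i|\,|\sum1/x_i|>n^2\sin^2(\eta/2)$. So $p$ is $\eta$-hyperbolic as soon as $\sin(\eta/2)\ge n^{-1/2}$.
\end{example}

The admissible $\eta$ must therefore tend to zero with $n$. We shall see that for bounded individual degrees its order is $1/n$, up to a logarithm.

\subsection{Earlier work}

The Rado theorem for $\eta=0$ is the main result of \cite{G04}. For multiaffine polynomials, Choe, Oxley, Sokal and Wagner \cite{COSW} had shown that the support is a matroid. Gurvits later proved the inequality $a_\one\ge(n!/n^n)\Capa(p)$ conjectured in \cite{G04}; see \cite{G08}. These results have been extended to strongly log-concave, or Lorentzian, polynomials \cite{G09,BH}. There are also versions that tolerate errors in the marginals of $p$ \cite{GKL}. All of them assume exact stability or exact log-concavity.

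For sector-stable polynomials, \cite{AASV} proves rapid mixing of local random walks. Randomized approximation schemes are now known for common bases of two matroids \cite{OAI1,CL}, for mixed discriminants \cite{CL}, and for perfect matchings in general graphs \cite{OAI2}. Chen and Liu \cite{CL} also show that approximate counting becomes hard when their curvature hypothesis is relaxed by any constant. Our lower bounds concern the decision problem, and the relaxation tends to zero with $n$.

Without homogeneity, Br\"and\'en \cite{B07} proved that the half-plane property forces the support to be a jump system. Abstract generalizations of nonbipartite matching, such as matroid parity, need exponentially many independence queries \cite{L81,JK}. Those bounds do not apply here, since the half-plane property restricts the support and an evaluation oracle sees all the coefficients at once.

Finally, there is a naive algorithm. Polarization computes the mixed coefficient of any form of degree $n$ from $2^{n-1}$ values at points of $\{\pm1\}^n$ \cite[Section 1.1]{G04}. For a nonhomogeneous polynomial of degree at most $2$ in each variable, $2^n$ such values suffice. Appendix D of \cite{G04} shows that this is nearly optimal among fixed linear formulas valid for all forms. We obtain nearly matching bounds for adaptive randomized algorithms, under a promise on the zeros.

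\section{A nearly hyperbolic analogue of the Rado theorem}

For a set $S$ of variables write $r(S)=\sum_{i\in S}r_i$ and
\[
R_p(S)=\max\{r(S):r\in\supp(p)\}.
\]
For a nonzero determinantal polynomial this is the rank of $\sum_{i\in S}A_i$. The next fact is a form of the bound on edge lengths in \cite{AASV}.

\begin{fact}\label{f:edges}
Let $p$ be $\eta$-hyperbolic of degree $n$ in $m$ variables, with $\eta<\pi/2$. Then $R_p$ is submodular and
\[
\Newt(p)=\{r\in\mathbb R^m:\ r([m])=n,\ \ r(S)\le R_p(S)\text{ for all }S\}.
\]
\end{fact}

\begin{proof}
Take an edge of $\Newt(p)$ with primitive integer direction $v$. The sum of the terms of $p$ on this edge is a limit of positive rescalings of $p$. By Hurwitz's theorem it has no zeros in $\Sigma_\eta^m$. It has the form $x^ag(x^v)$, where the univariate polynomial $g$ has a nonzero root.

If $\|v\|_1\ge4$, then $\|v\|_1(\pi-\eta)/2>\pi$, so $x^v$ takes every nonzero value on $\Sigma_\eta^m$. This is impossible. Since $\sum v_i=0$, the vector $v$ is a difference of two unit vectors. A polytope all of whose edges have such directions is the base polytope of a submodular function \cite{F05}, and this function must be $R_p$.
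\end{proof}

So for $m=n$ the answer to Problem 2 is positive exactly when the \emph{Rado conditions} hold:
\begin{equation}\label{eq:rado}
R_p(S)\ge|S|\qquad\text{for all }S\subseteq[n].
\end{equation}
Example \ref{ex:hole} shows that this does not settle Problem 1. The following theorem, proved in Appendix A, measures the difference between the two problems.

\begin{theorem}\label{t:main}
Let $p$ be $\eta$-hyperbolic of degree $n$ in $n$ variables, with $0<\eta\le1/2$, and suppose that \eqref{eq:rado} holds. Let $d_i$ be the degree of $p$ in $x_i$, and put
\[
D=3\eta\sum_{i=1}^n\sqrt{d_i}.
\]
\begin{enumerate}
\item Some monomial of $p$ contains all but at most $D$ of the variables.
\item The mixed coefficient satisfies
\[
(1-D)\,e^{-n}\Capa(p)\ \le\ a_\one\ \le\ \Capa(p).
\]
\end{enumerate}
\end{theorem}

If \eqref{eq:rado} fails, then $a_\one=\Capa(p)=0$, so part 2 holds trivially. The base $e$ is optimal even for $\eta=0$, as $(x_1+\dots+x_n)^n$ shows.

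Gurvits' proof for $\eta=0$ eliminates one variable at a time by the operator $\partial_i|_{x_i=0}$. For $\eta>0$ the same Gauss--Lucas argument only shows that the result is $2\eta$-hyperbolic, so it needs an exponentially small $\eta$. We use a perturbed operator that loses no angle at all. It gives a small weight to unwanted monomials, and we control their total weight by a scaling of the variables.

\begin{corollary}\label{c:support}
Let $p$ be $\eta$-hyperbolic of degree $n$ in $m$ variables, with degree at most $d$ in each. If $\eta<1/(3n\sqrt d)$, then
\[
\supp(p)=\Newt(p)\cap\mathbb Z^m .
\]
Thus $\supp(p)$ is the set of bases of the integral polymatroid with rank function $R_p$.
\end{corollary}

\begin{proof}
We may assume $\eta>0$. Let $r$ be an integer point of $\Newt(p)$. Substitute for $x_i$ a sum of $r_i$ new variables, an empty sum being $0$. This gives a form $\tilde p$ of degree $n$ in $n$ variables, with individual degrees at most $d$ and mixed coefficient $a_r\prod r_i!$.

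Write $r$ as a convex combination of points $s\in\supp(p)$ with positive weights. Each $s$ vanishes wherever $r$ does. By symmetry, the monomials produced by $x^s$ have average exponent $s_i/r_i$ in each of the variables that replace $x_i$. Hence $\tilde p\ne0$ and $\one\in\Newt(\tilde p)$. Since $\Sigma_\eta$ is a convex cone, Hurwitz's theorem shows that $\tilde p$ is $\eta$-hyperbolic. Now apply Theorem \ref{t:main}(1) with $D<1$.
\end{proof}

\begin{corollary}\label{c:alg}
Problems 1 and 2 are equivalent for $\eta$-hyperbolic forms of degree $n$ in $n$ variables with individual degrees at most $d$ and $\eta<1/(3n\sqrt d)$. For integer coefficients, a deterministic oracle algorithm solves them in time polynomial in $n$ and $\log p(\one)$.
\end{corollary}

\begin{proof}
Put $x_i=t$ for $i\in S$ and $x_i=1$ otherwise. The resulting polynomial has degree $R_p(S)$, which we find from $n+1$ values. Then minimize the submodular function $R_p(S)-|S|$ in oracle polynomial time \cite{GLS}.
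\end{proof}

\section{The threshold}

Let $e_k$ denote the elementary symmetric polynomial of degree $k$, and put
\[
E_n=e_n(x_1,x_1,x_2,x_2,\dots,x_n,x_n),\qquad
H_n=E_n-2^nx_1\cdots x_n,\qquad
\eta_n=\frac{12\log_2n}{n}.
\]
The support of $H_n$ consists of all $r\in\{0,1,2\}^n$ with $\sum r_i=n$, except $\one$. In particular $\one\in\Newt(H_n)$ for $n\ge2$.

The next theorem, proved in Appendix B, says that $H_n$ is nearly hyperbolic and stays so under arbitrary perturbations of inverse polynomial size.

\begin{theorem}\label{t:sector}
Let $n\ge128$. Let $q$ be zero or any form of degree $n$ in $n$ variables with nonnegative coefficients and individual degrees at most $2$. If $K>0$ and $K\ge25n^3q(\one)$, then $KH_n+q$ is $\eta_n$-hyperbolic. It satisfies the Rado conditions and has the same mixed coefficient as $q$.
\end{theorem}

\begin{corollary}\label{c:sharp}
For every $0<\eta\le1/2$ there is $k=O(\eta^{-1}\log\eta^{-1})$ with the following property. For every multiple $n$ of $k$, some $\eta$-hyperbolic form of degree $n$ in $n$ variables, with individual degrees $2$, satisfies \eqref{eq:rado} although each of its monomials misses at least $n/k$ variables.
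\end{corollary}

\begin{proof}
Take the least $k\ge128$ with $\eta_k\le\eta$, and multiply $n/k$ copies of $H_k$ in disjoint sets of variables.
\end{proof}

So for bounded individual degrees, Theorem \ref{t:main}(1) is optimal up to a factor $O(\log\eta^{-1})$.

The complexity changes at the same point. Define the \emph{query length} of an oracle algorithm as the worst-case total number of bits in the rational points at which it evaluates $p$. The algorithm may be adaptive and randomized, with error probability at most $1/3$. Its other computations are free.

\begin{theorem}\label{t:sectorhard}
Consider $\eta_n$-hyperbolic forms of degree $n$ in $n$ variables with integer coefficients and individual degrees at most $2$. On this class, Problem 1 needs query length $\Omega(2^n/\sqrt n)$, even when $\log p(\one)=O(n)$. It is NP-hard when $p$ is given by an arithmetic circuit.
\end{theorem}

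The proof is in Appendix D. For $d=2$, Problem 1 is thus in polynomial time when $\eta\le1/(5n)$. When $\eta=12\log_2n/n$, the naive algorithm is optimal up to a polynomial factor.

\section{The half-plane property}

We now keep the full half-plane and drop homogeneity. The results of \cite{G04} suggest looking for a theorem that covers all polynomials with the half-plane property and gives Edmonds' theorem when applied to $p_G$. We show that no polynomial-time oracle algorithm of this generality exists.

Write $\|A\|$ for the sum of the absolute values of the coefficients of $A$. Call $A(v_1,\dots,v_n)$ \emph{admissible} if it is multiaffine, has integer coefficients, has only monomials of even degree, and is nonnegative on $\{\pm1\}^n$. Put
\[
v_j(x)=-\mathrm i\,\frac{x_j-1}{x_j+1},\qquad
\widehat A(x)=A(v(x))\prod_{j=1}^n(1+x_j).
\]
Then $\widehat A$ is multiaffine, has integer coefficients, and satisfies $\|\widehat A\|\le2^n\|A\|$.

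\begin{theorem}\label{t:hpp}
Let $n\ge2$, let $A,B$ be admissible, and let $K>8^n\|A\|\|B\|$ be an integer. Then
\[
p=2K\sum_{j=1}^n(1+x_j^2)\prod_{k\ne j}(1+x_k)^2\ +\ \widehat A\,\widehat B
\]
has the half-plane property. Its mixed coefficient is $\sum_{s\in\{\pm1\}^n}A(s)B(s)$, and $a_r>0$ for every other $r\in\{0,1,2\}^n$.

The polynomial $\frac12\big(p(x)+(-1)^np(-x)\big)$ also has the half-plane property, and it has the same mixed coefficient.
\end{theorem}

So the support of $p$ is the grid $\{0,1,2\}^n$, with or without its centre. It is hard to tell which.

\begin{theorem}\label{t:hpphard}
Consider polynomials in $n$ variables with the half-plane property, nonnegative integer coefficients and individual degrees at most $2$. On this class, Problem 1 needs query length $\Omega(2^n)$, even when $\log p(\one)=O(n)$. It is NP-hard when $p$ is given by an arithmetic circuit. Both statements remain true if all monomials are required to have degrees of the same parity, as they do in $p_G$.
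\end{theorem}

The proofs are in Appendices C and D. A multiplicative approximation distinguishes zero from nonzero, so the same bounds apply to approximating the mixed coefficient within any factor. In particular, the approximation scheme for perfect matchings \cite{OAI2} has no oracle extension to this class.

\section{Conclusion}

Neither hypothesis of Gurvits' theorem can be weakened by much. Homogeneity cannot be dropped. For bounded individual degrees, the aperture can be reduced by $c/n$ and cannot be reduced by $12\log_2n/n$.

Two gaps remain. We do not know whether the logarithm is needed. For unbounded individual degrees we only place the threshold between $n^{-3/2}/3$ and $12\log_2n/n$.

\begin{conjecture}
There is an absolute constant $c>0$ such that Corollary \ref{c:support} holds for $\eta<c/n$, whatever the individual degrees.
\end{conjecture}

We have not settled the question raised in \cite[Section 6]{G04} of approximating the mixed coefficient of a $P$-hyperbolic polynomial, in its strongest form: is a factor $1+\varepsilon$ achievable by a randomized polynomial-time oracle algorithm? Theorem \ref{t:sectorhard} shows that the analysis of such an algorithm would have to use more than the absence of zeros in $\Sigma_{\eta_n}^n$.

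\appendix
\section{Proof of Theorem \ref{t:main}}

The induction on capacity below is Gurvits' \cite{G08}. Operators of the form $1+\lambda\partial$ are classical stability preservers \cite{LS}. The idea of softening a hard constraint and then choosing weights that make it likely to hold appears in \cite{JSV}, and with maximum-entropy weights in \cite{CL}. The additional point here is Lemma \ref{l:contract}, which shows that the softening also absorbs the missing angle.

For $t,\lambda>0$ define a linear functional on univariate polynomials by
\[
L_{t,\lambda}\,q=q(t\lambda)+\lambda q'(t\lambda).
\]
Thus $L_{t,\lambda}\,x^k=\gamma_k(t)\lambda^k$, where
\[
\gamma_0(t)=1,\qquad \gamma_k(t)=t^{k-1}(k+t)\quad(k\ge1).
\]
Fix $0<\eta\le1/2$ and write $\Sigma^\varphi=e^{\mathrm i\varphi}\Sigma_\eta$ for $|\varphi|\le\pi/3$. Each $\Sigma^\varphi$ contains the positive axis. Since $\pi/3+\pi/2-1/4>3\pi/4$, their union contains
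\[
W=\{z\ne0:\ |\arg z|\le3\pi/4\}.
\]

\begin{lemma}\label{l:contract}
Let $d\ge1$, $t=d\eta^2$ and $|\varphi|\le\pi/3$. If $q\in\mathbb C[x]$ has degree at most $d$ and no zeros in $\Sigma^\varphi$, then $L_{t,\lambda}\,q\ne0$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Put $s=t\lambda$ and $\sigma=\sin(\eta/2)\le1/4$. We have $q(s)\ne0$ and
\[
te^{\mathrm i\varphi}\,\frac{L_{t,\lambda}\,q}{q(s)}
=te^{\mathrm i\varphi}+\sum_\rho\frac1{\zeta_\rho},
\qquad \zeta_\rho=e^{-\mathrm i\varphi}(1-\rho/s),
\]
where $\rho$ runs over the roots of $q$, with multiplicity.

Fix $\rho$ and write $\zeta=\zeta_\rho$. The number $\rho'=e^{-\mathrm i\varphi}\rho/s=e^{-\mathrm i\varphi}-\zeta$ lies outside $\Sigma_\eta$. Hence $\Re\rho'\le\sigma|\rho'|\le\sigma(1+|\zeta|)$, and
\[
\Re\zeta\ \ge\ \cos\varphi-\sigma-\sigma|\zeta|\ \ge\ \tfrac14-\sigma|\zeta| .
\]
Therefore
\[
\Re\frac1\zeta\ \ge\ \frac1{4|\zeta|^2}-\frac\sigma{|\zeta|}\ \ge\ -\sigma^2\ \ge\ -\frac{\eta^2}4 .
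\]
The expression in the first display thus has real part at least $t/2-d\eta^2/4>0$.
\end{proof}

\begin{lemma}\label{l:uni}
Let $q=\sum b_kx^k$ have nonnegative coefficients and no zeros in $W$.
\begin{enumerate}
\item If $b_0>0$ and $\beta=b_1/b_0$, then $b_k\le b_0\beta^k/k!$ for all $k$.
\item $b_1\ge e^{-1}\inf_{x>0}q(x)/x$.
\item Let $t>0$, and let $X$ be a random integer with $\Pr[X=k]$ proportional to $b_k\gamma_k(t)$. If $\mathbb EX\ge1-2\sqrt t$, then $\Pr[X=0]\le3\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The roots lie within angle $\pi/4$ of the negative axis. So $q/b_0$ is a product of factors $1+cx$ and $1+cx+c'x^2$ with $c>0$ and $0<c'\le c^2/2$. Each factor is bounded coefficientwise by $e^{cx}$, and the numbers $c$ sum to $\beta$.

(2) If $b_0=0$, the infimum is $b_1$. If $b_0>0$ and $\beta=0$, then $q$ is constant by (1) and the infimum is $0$. Otherwise (1) gives $\beta q(1/\beta)\le eb_1$.

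(3) We may assume $t\le1$ and $b_0>0$. Put $P_k=\Pr[X=k]$. If $\beta\ge1/(3\sqrt t)$, then $P_0\le P_0/P_1\le1/\beta\le3\sqrt t$.

If $\beta<1/(3\sqrt t)$, use (1) and the bound $\gamma_k(t)\le\frac32kt^{k-1}$ for $k\ge2$:
\[
\sum_{k\ge2}(k-1)P_k
\le\frac32P_0\sum_{k\ge2}\frac{t^{k-1}\beta^k}{(k-2)!}
=\frac32P_0\,t\beta^2e^{t\beta}
\le\frac{e^{1/3}}6P_0\le\frac14P_0 .
\]
Hence $-2\sqrt t\le\mathbb EX-1\le-\frac34P_0$, and again $P_0\le3\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Fact \ref{f:edges} we have $\one\in\Newt(p)$. So every $d_i\ge1$, and $\Capa(p)>0$ by the weighted AM--GM inequality. Put $t_i=d_i\eta^2$, and let $L_i$ denote $L_{t_i,\lambda_i}$ applied in the variable $x_i$.

\emph{Zeros.}
By homogeneity, $p$ has no zeros in $(\Sigma^\varphi)^n$ for each $\varphi$. Lemma \ref{l:contract} shows that applying $L_i$ preserves this property in the remaining variables. It does not raise their degrees. Taking all $|\varphi|\le\pi/3$, we obtain the following.
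\begin{quote}
$(*)$ Fix $i$. For each $j\ne i$, either apply $L_j$ with some $\lambda_j>0$, or give $x_j$ a positive value. The resulting polynomial in $x_i$ has nonnegative coefficients and no zeros in $W$.
\end{quote}

\emph{Capacity.}
Regard $p_k=L_1\cdots L_kp$ as a polynomial in $\lambda_1,\dots,\lambda_k,x_{k+1},\dots,x_n$. Give positive values to all variables of $p_{k-1}$ except $x_k$, and call the result $q=\sum b_jx_k^j$. By $(*)$ and Lemma \ref{l:uni}(2),
\[
\frac{L_kq}{\lambda_k}\ \ge\ (1+t_k)b_1\ \ge\ \frac{1+t_k}{e}\,\inf_{x>0}\frac{q(x)}x .
\]
So $\Capa(p_k)\ge e^{-1}(1+t_k)\Capa(p_{k-1})$. Consequently the polynomial
\[
Z(\lambda)=p_n(\lambda)=\sum_ra_r\prod_i\gamma_{r_i}(t_i)\lambda_i^{r_i}
\]
satisfies, for all positive $\lambda$,
\begin{equation}\label{eq:Z}
Z(\lambda)\ \ge\ e^{-n}\Capa(p)\prod_i(1+t_i)\lambda_i .
\end{equation}

\emph{Scaling.}
Choose $r\in\supp(p)$ at random, with probability proportional to its term in $Z(\lambda)$. Write $\lambda_i=e^{u_i}$. The function $F(u)=\log Z(\lambda)-\sum u_i$ has gradient $\mathbb Er-\one$, and it is bounded below by \eqref{eq:Z}. So $F(u)+\eta\sqrt{1+\|u\|_2^2}$ attains its minimum. At a minimizer,
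\[
|\mathbb Er_i-1|\le\eta\le\sqrt{t_i}\qquad\text{for all }i.
\]
Fix this $\lambda$.

Let $q_i=(\prod_{j\ne i}L_j)p$ and write $q_i(\lambda_ix)=\sum b_kx^k$. Then $\Pr[r_i=k]$ is proportional to $b_k\gamma_k(t_i)$. By $(*)$ and Lemma \ref{l:uni}(3),
\[
\Pr[r_i=0]\le3\sqrt{t_i}=3\eta\sqrt{d_i}.
\]
So the expected number of zero coordinates of $r$ is at most $D$. This proves part 1.

Since $\sum r_i=n$, the only possible $r$ without a zero coordinate is $\one$. Hence $\Pr[r=\one]\ge1-D$, which means
\[
a_\one\prod_i(1+t_i)\lambda_i\ \ge\ (1-D)Z(\lambda).
\]
For $D\le1$, combining this with \eqref{eq:Z} gives the lower bound in part 2. For $D>1$ that bound is trivial. The upper bound holds because the coefficients are nonnegative.
\end{proof}

\section{Proof of Theorem \ref{t:sector}}

Perturbations of elementary symmetric polynomials were used in \cite{AB,RRSW} to construct exactly hyperbolic polynomials. We must remove an entire interior coefficient, and for this we need a lower bound on $|e_k|$ that loses only a polynomial factor.

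\begin{lemma}\label{l:ek}
Let $1\le k\le N$, $0<\eta\le1$ and $z\in\Sigma_\eta^N$. Then
\[
|e_k(z)|^2\ \ge\ \frac{\eta^2}{16N^3}\;e_k\big(|z_1|^2,\dots,|z_N|^2\big).
\]
\end{lemma}

\begin{proof}
Write $z_S=\prod_{j\in S}z_j$. We start from an identity of Christoffel--Darboux type:
\begin{equation}\label{eq:CD}
e_k(z)e_{k-1}(w)-e_{k-1}(z)e_k(w)
=\sum_{j=1}^N(z_j-w_j)
\sum_{\substack{S,T\subseteq[N]\setminus\{j\}\\|S|=|T|=k-1}}
\frac{z_Sw_T}{1+|S\setminus T|}.
\end{equation}
Indeed, if $|U|=k$ and $|T|=k-1$, then $z_Uw_T$ occurs on the right once for each $j\in U\setminus T$, each time with weight $1/|U\setminus T|$. The other monomials are handled symmetrically.

For $|S|=|T|$ we have
\[
\frac1{1+|S\setminus T|}=\int_0^12u\cdot u^{|S\triangle T|}\,du .
\]
The matrix $(u^{|S\triangle T|})$, indexed by all subsets of an $(N-1)$-set, is a tensor power of $\left(\begin{smallmatrix}1&u\\u&1\end{smallmatrix}\right)$. Its least eigenvalue is $(1-u)^{N-1}$. So the matrix of the inner sum in \eqref{eq:CD} has least eigenvalue at least $\int_0^12u(1-u)^{N-1}du\ge N^{-2}$.

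Put $m_j=|z_j|$, and let $m^2_{-j}$ be the list of the $m_l^2$ with $l\ne j$. Taking $w=-\bar z$ in \eqref{eq:CD} gives, whenever all $\Re z_j>0$,
\begin{equation}\label{eq:pos}
\Re\big(e_k(z)\overline{e_{k-1}(z)}\big)\ \ge\ N^{-2}\sum_j(\Re z_j)\,e_{k-1}(m^2_{-j})\ >\ 0 .
\end{equation}
In particular $Q=e_k/e_{k-1}$ has positive real part on the product of right half-planes.

Now let $z_j=m_je^{\mathrm i\theta_j}\in\Sigma_\eta$, with $m_1\ge\dots\ge m_N$, and put $\theta=(\pi-\eta)/2$. The function
\[
g(\zeta)=Q\big(m_1\zeta^{\theta_1/\theta},\dots,m_N\zeta^{\theta_N/\theta}\big)
\]
maps the right half-plane into itself, with $g(1)=Q(m)>0$ and $g(e^{\mathrm i\theta})=Q(z)$. By the Schwarz--Pick lemma, $|Q(z)-Q(m)|\le\tan(\theta/2)\,|Q(z)+Q(m)|$. Hence
\[
|Q(z)|\ \ge\ \frac{1-\tan(\theta/2)}{1+\tan(\theta/2)}\,Q(m)
=\tan(\eta/4)\,Q(m)\ \ge\ \frac\eta4\cdot\frac{m_k}{N}.
\]
The last step uses $k\,e_k(m)\ge m_k\,e_{k-1}(m)$, which holds because every $(k-1)$-set omits an index $j\le k$.

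Also $\Re z_j\ge m_j\sin(\eta/2)\ge m_j\eta/4$. Since $|e_k|^2=|Q|\,|e_k\overline{e_{k-1}}|$, inequality \eqref{eq:pos} gives
\[
|e_k(z)|^2\ \ge\ \frac{\eta^2}{16N^3}\sum_jm_km_j\,e_{k-1}(m^2_{-j})
\ \ge\ \frac{\eta^2}{16N^3}\sum_{j\ge k}m_j^2\,e_{k-1}(m^2_{-j}).
\]
Every $k$-set contains an index $j\ge k$, so the last sum is at least $e_k(m_1^2,\dots,m_N^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sector}]
Put $T(x)=E_n(|x_1|^2,\dots,|x_n|^2)$. Lemma \ref{l:ek}, with $N=2n$, $k=n$ and $\eta=1/n$, gives
\begin{equation}\label{eq:E}
T(x)\le128\,n^5\,|E_n(x)|^2\qquad\text{on }\Sigma_{1/n}^n .
\end{equation}
For positive $y$, the AM--GM inequality gives
\begin{equation}\label{eq:amgm}
E_n(y)\ge\binom{2n}n\prod y_j\ge\frac{4^n}{2n}\prod y_j .
\end{equation}
Consider $f=2^nx_1\cdots x_n/E_n$. By \eqref{eq:amgm}, $f\le2n\,2^{-n}$ on the positive orthant. By \eqref{eq:E} and \eqref{eq:amgm} with $y_j=|x_j|^2$, we have $|f|\le16n^3$ on $\Sigma_{1/n}^n$.

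We interpolate between these bounds. Let $x\in\Sigma_{\eta_n}^n$, write $x_j=m_je^{\mathrm i\theta_j}$, and put $b=(\pi-1/n)/(\pi-\eta_n)>1$. The function
\[
h(\zeta)=f\big(m_1e^{\mathrm i\zeta\theta_1},\dots,m_ne^{\mathrm i\zeta\theta_n}\big)
\]
is holomorphic and bounded by $16n^3$ on the strip $0\le\Re\zeta\le b$. On the line $\Re\zeta=0$ it is bounded by $2n\,2^{-n}\le16n^3\,2^{-n}$. The three lines theorem gives
\[
|f(x)|=|h(1)|\ \le\ 16n^3\,2^{-n(1-1/b)}\ \le\ 16n^3\,2^{-(12\log_2n-1)/\pi}\ \le\ \tfrac12 .
\]
The last inequality is equivalent to $(12-3\pi)\log_2n\ge5\pi+1$, which holds for $n\ge128$. Thus $|H_n|\ge|E_n|/2>0$ on $\Sigma_{\eta_n}^n$.

Every monomial $x^r$ of $q$ occurs in $E_n$, so $|x^r|^2\le T(x)$. By \eqref{eq:E},
\[
|q(x)|\le12n^3q(\one)\,|E_n(x)|\le\tfrac{12}{25}K|E_n(x)|<K|H_n(x)| .
\]
So $KH_n+q$ has no zeros in $\Sigma_{\eta_n}^n$. The other assertions follow from the description of $\supp(H_n)$.
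\end{proof}

\section{Proof of Theorem \ref{t:hpp}}

The map $x_j\mapsto v_j$ sends the right half-plane onto the unit disc, and it sends $\pm\mathrm i$ to $\pm1$. Also $1-v_j^2=2(1+x_j^2)/(1+x_j)^2$. Hence
\begin{equation}\label{eq:disc}
p(x)=\prod_j(1+x_j)^2\cdot\Big[K\sum_j(1-v_j^2)+A(v)B(v)\Big].
\end{equation}

\emph{Zeros.}
We show that the bracket has positive real part when all $|v_j|<1$. Choose $s_j\in\{\pm1\}$ with $s_j\Re v_j\ge0$, and put
\[
\delta_j=1-s_jv_j,\qquad\Delta=\sum_j\Re\delta_j .
\]
Then $0<\Re\delta_j\le1$. From $|1-\delta_j|<1$ we get $|\delta_j|^2<2\Re\delta_j\le2\min(1,\Delta)$. Moreover
\[
\Re(1-v_j^2)\ge1-(\Re v_j)^2\ge1-|\Re v_j|=\Re\delta_j .
\]
So the first term of the bracket has real part at least $K\Delta$.

Expand $AB$ as a polynomial in $\delta$. Its degree is at most $2n$. Its coefficients are real, and their absolute values sum to at most $4^n\|A\|\|B\|$. There are three kinds of terms.
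\begin{itemize}
\item The constant term is $A(s)B(s)\ge0$.
\item A linear monomial $\delta_j$ has real part between $0$ and $\Delta$.
\item A monomial of degree at least $2$ has modulus at most $2\Delta\,(\sqrt2)^{2n-2}=2^n\Delta$.
\end{itemize}
Therefore $\Re(AB)\ge-8^n\|A\|\|B\|\,\Delta>-K\Delta$, and $p$ has the half-plane property.

\emph{Coefficients.}
The coefficient of $x$ in a quadratic $g$ is $\sum_{s=\pm1}g(\mathrm is)/(2\mathrm is)$, and $(1+\mathrm is)^2=2\mathrm is$. Applying this to each variable in \eqref{eq:disc} gives $a_\one=\sum_sA(s)B(s)$.

Any other $r\in\{0,1,2\}^n$ has an even coordinate $r_j$, so $x^r$ occurs in $(1+x_j^2)\prod_{k\ne j}(1+x_k)^2$. Hence $a_r\ge2K-4^n\|A\|\|B\|>0$.

\emph{Parity.}
This is the usual Hermite--Biehler argument. Let $x=a+\mathrm ib$, with $a$ positive and $b$ real. The polynomial $g(\tau)=p(\tau a+\mathrm ib)$ has no roots with $\Re\tau>0$, so $|g(-1)|\le|g(1)|$. Since $p$ is real, this says $|p(-x)|\le|p(x)|$.

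The ratio $p(-x)/p(x)$ is not constant, because $p$ has monomials of both parities. By the maximum principle its modulus is strictly less than $1$ on the product of half-planes. So $p(x)\pm p(-x)$ has no zeros there. Finally, $\frac12(p(x)+(-1)^np(-x))$ keeps exactly those terms of $p$ whose degree has the parity of $n$. \qed

\section{Lower bounds: proofs of Theorems \ref{t:sectorhard} and \ref{t:hpphard}}

We pass from queries to communication, following Aaronson and Wigderson \cite{AW}. In the set disjointness problem, Alice and Bob hold subsets $\mathcal A,\mathcal B$ of an $M$-element universe and must decide whether they intersect. Any randomized protocol with shared coins and error at most $1/3$ exchanges $\Omega(M)$ bits \cite{KS,R92}.

Suppose that $p=p_0+q_Aq_B$, where $p_0$ is known to both players, Alice knows $q_A$, and Bob knows $q_B$. Suppose also that $q_A,q_B$ are multiaffine with integer coefficients and $\|q_A\|,\|q_B\|\le2^{O(n)}$. At a rational point of total length $\ell\ge n$, the values of $q_A$ and $q_B$ have $O(\ell)$ bits. So the players can simulate an oracle algorithm of query length $L$ by exchanging $O(L)$ bits.

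\begin{proof}[Proof of Theorem \ref{t:sectorhard}]
Let the universe be the family of $\lfloor n/2\rfloor$-subsets of $[n]$, and put
\[
q_A=\sum_{S\in\mathcal A}\prod_{j\in S}x_j,\qquad
q_B=\sum_{S\in\mathcal B}\prod_{j\notin S}x_j,\qquad
p=25n^34^nH_n+q_Aq_B .
\]
By Theorem \ref{t:sector}, $p$ is $\eta_n$-hyperbolic and has mixed coefficient $|\mathcal A\cap\mathcal B|$. Also $\log p(\one)=O(n)$. Hence $L=\Omega\big(\binom n{\lfloor n/2\rfloor}\big)=\Omega(2^n/\sqrt n)$.

For NP-hardness we reduce from exact cover by $3$-sets \cite{GJ}. Take $m\ge k$ triples on $3k$ points. Introduce a variable $x_{T,u}$ for each triple $T$ and each $u\in T$, so that $n=3m$. We may assume $n\ge128$. Put $y_T=\prod_{u\in T}x_{T,u}$ and
\[
q=e_{m-k}\big((y_T)_T\big)\cdot\prod_u\sum_{T\ni u}x_{T,u}.
\]
This is a product of two multiaffine forms, of total degree $n$. Its mixed coefficient is the number of exact covers: the first factor chooses the unused triples, and the second requires each point to lie in exactly one of the others. The polynomial $25n^3(1+q(\one))H_n+q$ has a circuit that can be constructed in polynomial time, and Theorem \ref{t:sector} applies to it.
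\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hpphard}]
Let the universe consist of the $2^{n-1}$ antipodal pairs in $\{\pm1\}^n$. Regard $\mathcal A$ and $\mathcal B$ as symmetric subsets of the cube, and put
\[
A=\sum_{s\in\mathcal A}\prod_j(1+s_jv_j),\qquad
B=\sum_{s\in\mathcal B}\prod_j(1+s_jv_j).
\]
These are admissible, with $\|A\|,\|B\|\le4^n$. Apply Theorem \ref{t:hpp} with $K=128^n+1$. The mixed coefficient is positive exactly when $\mathcal A$ meets $\mathcal B$, and $\log p(\one)=O(n)$. The simulation, with $q_A=\widehat A$ and $q_B=\widehat B$, gives $L=\Omega(2^n)$.

For NP-hardness we reduce from $2$-colourability of $3$-uniform hypergraphs \cite{GJ}. Discard isolated vertices, and introduce a variable $v_{T,u}$ for each edge $T$ and each $u\in T$. Put
\begin{align*}
A&=\prod_u\Big[\prod_{T\ni u}(1+v_{T,u})+\prod_{T\ni u}(1-v_{T,u})\Big],\\
B&=\prod_{T=\{a,b,c\}}\big(3-v_{T,a}v_{T,b}-v_{T,a}v_{T,c}-v_{T,b}v_{T,c}\big).
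\end{align*}
Both are admissible, with $\|A\|,\|B\|\le4^n$, so the same $K$ works. On the cube, $A>0$ exactly when all variables at each vertex agree, and $B>0$ exactly when no edge has three equal signs. So the mixed coefficient of $p$ is positive exactly when the hypergraph is $2$-colourable.

The factors of $A$ involve disjoint sets of variables, and so do those of $B$. Clearing denominators factor by factor gives polynomial-size circuits for $\widehat A$ and $\widehat B$ over $\mathbb Z[\mathrm i]$. Separating real and imaginary parts gives circuits over $\mathbb Z$.

For the statement about parity, replace $p$ by $\frac12(p(x)+(-1)^np(-x))$. This changes the communication and the circuit size by at most a constant factor.
\end{proof}

\end{document}
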